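\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Halver}{\textsf{Halver}}
\newcommand{\Reduce}{\textsf{Reduce}}

\begin{document}
\title{Two Counters Suffice: A Short Proof That \\ Zig-zag Sort Sorts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goodrich's \emph{Zig-zag Sort} is a deterministic data-oblivious sorting
algorithm that runs in $O(n\log n)$ time. Its description is brief, but its
published analysis is a long case analysis that keeps a separate error bound
for every block of the array. We give a short, self-contained proof of
correctness for the same algorithm. On a binary input, we follow only two
numbers: the number of 1's to the left of the block where the sorted output
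changes from 0 to 1, and the number of 0's to the right of that block. Six
inequalities show that the two sweeps of an iteration bring both numbers down to
a third of the block size. The proof also asks less of the underlying
$\alpha$-halver: it needs $\alpha\le 1/12$, where the original theorem has
$\alpha\le 1/15$.
\end{abstract}

\section{Introduction}
A deterministic sorting algorithm is \emph{data-oblivious} if the cells it
accesses, and the order in which it accesses them, depend only on the length of
its input. Sorting networks are the standard examples~\cite{Knuth}.
Batcher's networks~\cite{Batcher} have size $O(n\log^2 n)$ and are easy to
verify. Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS} reached the optimal size,
$O(n\log n)$, using expander-based circuits called \emph{halvers}, and their
construction was later simplified by Paterson~\cite{Paterson} and
Seiferas~\cite{Seiferas}. These three networks also have logarithmic depth. Their
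analyses follow items through a tree of bags and bound the number of items that
have strayed by each possible distance in the tree.

In some applications, such as oblivious RAM simulation~\cite{GO}, the main
concern is the total number of operations. For this setting,
Goodrich~\cite{Goodrich} introduced \emph{Zig-zag Sort}, a relative of
Shellsort~\cite{Shell} that gives up small depth in exchange for a much simpler
structure. He proved that it sorts in $O(n\log n)$ time when built from any
linear-time $\alpha$-halver with $\alpha\le 1/15$. His proof assigns each block
a potential that depends on the block's history, and it maintains these
potentials through twelve lemmas in an appendix. It also needs three separate
guarantees for the main subroutine, one of which rests on a theorem of
Manos~\cite{Manos}. We know of no other proof of Goodrich's theorem.

In this paper, we prove the theorem from four short lemmas, with no potential
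function and no bound that depends on distance. The reason this is possible is
that a sweep shrinks the error in every block on one side of the array by the
\emph{same} factor, as long as the total error on that side is small. Hence it
shrinks the total, however the error is distributed, and the total is all that we
have to remember. Only two block boundaries need further attention, and a
single additive estimate handles both.

The algorithm is Goodrich's, as are the notion of an attenuator and the insight
that swapping adjacent blocks lets a sweep carry misplaced items a long way.
Lemmas~\ref{lem:halving} and~\ref{lem:attenuation} below are versions of his
Overflow Lemma and his attenuator theorem. We prove them in full, following his
recursion but without its three-way case distinction.
Lemma~\ref{lem:sweep} is a summed form of the calculation in his Low-side Zig
Lemma. Our contribution is the two-counter invariant and its proof, which
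replace his potentials and the case analysis around them, and which make
Manos's theorem unnecessary. The correctness proof assumes no result other than
the 0-1 principle.

\section{The Zig-zag Sort Algorithm}
Let $A$ and $B$ be arrays of $m$ items each. There are two kinds of
data-oblivious procedures on such a pair that play a role in the algorithm.
\begin{itemize}
\item
An \emph{$\alpha$-halver}~\cite{AKS} is a fixed sequence of compare-exchanges
that, for every $k\le m$, leaves at most $\alpha k$ of the $k$ largest items in
$A$ and at most $\alpha k$ of the $k$ smallest items in $B$.
\item
A \emph{$(\delta,\lambda)$-attenuator}~\cite{Goodrich} gives a relative
guarantee. For every $k\le\lambda m$, it multiplies the number of the $k$
largest items that lie in $A$ by at most $\delta$, and does the same to the
number of the $k$ smallest items that lie in $B$.
\end{itemize}
As usual, a compare-exchange between a cell of $A$ and a cell of $B$ puts the
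smaller item in $A$. (Goodrich relies on the same convention; see the proof of
Theorem~3 in~\cite{Goodrich}.)

Let the input be $A[1..n]$, where $n$ is a power of $2$; other lengths are
padded with items equal to $+\infty$. Each iteration views the array as a row of
\emph{blocks} of some size $m$. We call the multiples of $m$ in $[0,n]$ the
\emph{cuts} of that iteration. A cut $x$ with $0<x<n$ separates the blocks
\[
L_x=A[x-m+1\,..\,x] \qquad\text{and}\qquad R_x=A[x+1\,..\,x+m].
\]
Figure~\ref{fig:zigzag} gives Goodrich's algorithm in this notation. We refer
to one execution of the body of any of the three inner loops as a
\emph{step at $x$}.

\begin{figure}[hbt]
\textbf{Algorithm} \textsf{ZigZagSort}$(A)$
\begin{algorithmic}[1]
\FOR{$m=n/2,\,n/4,\,\ldots,\,1$}
\FOR[splitting phase]{$x=m,\,3m,\,5m,\,\ldots,\,n-m$}
\STATE \Reduce$(L_x,R_x)$
\ENDFOR
\FOR[zig phase]{$x=m,\,2m,\,\ldots,\,n-m$}
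\STATE Swap the contents of $L_x$ and $R_x$, then call \Reduce$(L_x,R_x)$
\ENDFOR
\FOR[zag phase]{$x=n-m,\,n-2m,\,\ldots,\,m$}
\STATE Swap the contents of $L_x$ and $R_x$, then call \Reduce$(L_x,R_x)$
\ENDFOR
\ENDFOR
\end{algorithmic}
\caption{\label{fig:zigzag}\textbf{Zig-zag Sort}~\cite{Goodrich}, indexed by
cuts.}
\end{figure}

\section{Halvers and Attenuators}
We are given a linear-time $\alpha$-halver, \Halver, for arrays whose size is a
power of $2$. Such procedures come from bounded-degree expanders~\cite{AKS}.
The procedure \Reduce, shown in Figure~\ref{fig:reduce}, turns \Halver\ into an
attenuator. After one call to \Halver, it twice narrows its attention to the
middle half of the cells under consideration and recurses there.

\begin{figure}[hbt]
\textbf{Algorithm} \Reduce$(A,B)$, where $|A|=|B|=m$
\begin{algorithmic}[1]
\STATE \textbf{if} $m\le 8$ \textbf{then} sort $A\cup B$ and \textbf{return}
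\STATE \Halver$(A,B)$
\STATE Let $(C,D)$ refer to $(A,B)$
\FOR{two rounds}
\STATE Let $C_1,C_2$ be the left and right halves of $C$, and $D_1,D_2$ those
of $D$
\STATE \Halver$(C_1,C_2)$; \ \Halver$(D_1,D_2)$
\STATE \Reduce$(C_2,D_1)$
\STATE Let $(C,D)$ refer to $(C_2,D_1)$
\ENDFOR
\end{algorithmic}
\caption{\label{fig:reduce}\textbf{The \Reduce\ procedure}
of~\cite{Goodrich}, written as a single recursion.}
\end{figure}

In~\cite{Goodrich}, the two rounds are written out as a separate procedure,
\textsf{Attenuate}, and line~7 appears as a call to \Halver\ followed by a call to
\textsf{Attenuate}. That sequence is \Reduce\ by definition, except on small
arrays, where both versions sort. So the two descriptions produce the same
output. Nothing below changes if the cutoff of $8$ is applied to the combined size
of the two arrays.

\section{An Analysis of Zig-zag Sort}
The running time of \Reduce\ satisfies $T(m)\le T(m/2)+T(m/4)+O(m)$, so it is
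$O(m)$. An iteration of Zig-zag Sort has fewer than $3n/m$ steps, and there are
$\log n$ iterations. The total time is therefore $O(n\log n)$, and it remains to
show that the output is sorted.

\subsection{The 0-1 Principle}
The \emph{0-1 principle}~\cite{Knuth} states that a fixed sequence of
compare-exchanges and swaps sorts all inputs if it sorts all binary inputs. (It
holds because both operations commute with thresholding.) From now on, every item
is 0 or 1.

We assume $\alpha\le 1/12$. Thus \Halver$(A,B)$, on arrays of size $m$, has the
following two properties, and we use no others.
\begin{itemize}
\item[(H1)] If $A\cup B$ holds $t\le m$ 1's, then at most $t/12$ of them end in
$A$. If it holds $t\le m$ 0's, then at most $t/12$ of them end in $B$.
\item[(H2)] The number of 1's in $A$ does not increase. Equivalently, the number
of 0's in $B$ does not increase.
\end{itemize}
These properties, and the code of \Reduce, are unchanged if we exchange left
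with right and 0 with 1. We call this \emph{mirror symmetry}.

\subsection{Two Properties of the \Reduce\ Method}
The first property is an additive bound that holds for every input.

\begin{lemma}[\textbf{Halving Lemma}]
\label{lem:halving}
Let $A$ and $B$ have size $m$ and hold $t$ 1's in total. After either
\Halver$(A,B)$ or \Reduce$(A,B)$, the number of 1's in $A$ is at most
$m/12+\max\{0,\,t-m\}$.
\end{lemma}
\begin{proof}
Consider \Halver. If $t\le m$, the bound follows from (H1). If $t>m$, there are
fewer than $m$ 0's, so at most $m/12$ of them end in $B$. Then $B$ holds at least
$m-m/12$ 1's, leaving at most $t-m+m/12$ for $A$.

\Reduce\ either sorts, in which case the bound is clear, or begins with
\Halver$(A,B)$. Each later halver call or exact sort works inside $A$, inside $B$,
or on a suffix of $A$ paired with a prefix of $B$. By (H2), none of these
increases the number of 1's in $A$.
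\end{proof}

The second property says that \Reduce\ is a $(1/9,\,5/6)$-attenuator on binary
inputs.

\begin{lemma}[\textbf{Attenuation Lemma}]
\label{lem:attenuation}
Let $A$ and $B$ have size $m$. If $A\cup B$ holds at most $5m/6$ 1's, of which
$a$ are in $A$, then \Reduce$(A,B)$ leaves at most $a/9$ 1's in $A$. The mirror
statement holds for 0's in $B$.
\end{lemma}
\begin{proof}
We use induction on $m$. If \Reduce\ sorts, it leaves no 1's in $A$. Otherwise,
call a pair $(C,D)$ of arrays of size $s$ \emph{good} if $C\cup D$ holds at most
$5s/6$ 1's and $C$ holds at most $s/3$. After line~2, the pair $(A,B)$ is good by
(H1), and $A$ holds at most $a$ 1's by (H2).

Consider a round that starts from a good pair of arrays of size $s$, with $p$ 1's
in $C$ and $t$ 1's in $C\cup D$. Since $p\le s/2$, line~6 leaves at most $p/12$
1's in $C_1$, by (H1), and at most $p$ in $C_2$. By Lemma~\ref{lem:halving}, it
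leaves at most $s/24+\max\{0,\,t-p-s/2\}$ in $D_1$. So the number of 1's in
$C_2\cup D_1$ is at most
\[
\frac{s}{24}+\max\Bigl\{p,\ t-\frac s2\Bigr\}
\ \le\ \frac{s}{24}+\frac s3\ <\ \frac56\cdot\frac s2 .
\]
By induction, line~7 leaves at most $p/9$ 1's in $C_2$. Since $p/9\le(s/2)/3$,
the pair $(C_2,D_1)$ is again good.

Thus the first round leaves at most $a/12$ 1's in the left half of $A$ and at
most $a/9$ in the right half. The second round does not touch the left half, and
it leaves at most $(a/9)/12+(a/9)/9$ 1's in the right half. The total is at most
\[
\frac{a}{12}+\frac{a}{108}+\frac{a}{81}\ =\ \frac{17a}{162}\ \le\ \frac a9 .
\qedhere
\]
\end{proof}

\subsection{The Correctness of the Main Algorithm}
Let $K$ be the number of 0's in the input. At any moment, and for $0\le x\le n$,
define
\[
P(x)=\text{the number of 1's in }A[1..x],\qquad
Q(x)=\text{the number of 0's in }A[x+1..n].
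\]
Counting the 0's on both sides of $x$ gives $K=x-P(x)+Q(x)$, that is,
\begin{equation}
\label{eq:balance}
Q(x)=P(x)+K-x .
\end{equation}
A step at $x$ only permutes the cells of $L_x\cup R_x$. Hence, within an
iteration, \emph{the values of $P$ and $Q$ at a cut change only during steps at
that same cut}. We use this fact throughout.

In the iteration with block size $m$, we measure errors in units of
\[
h=m/12 .
\]
We first restate the two properties of \Reduce\ in terms of $P$ and $Q$.

\begin{lemma}[\textbf{Cut Lemma}]
\label{lem:cut}
Immediately after any step at $x$,
\begin{align}
P(x)&\le h+\max\{\,P(x-m),\ \ Q(x+m)-(K-x)\,\}, \label{eq:P}\\
Q(x)&\le h+\max\{\,P(x-m)-(x-K),\ \ Q(x+m)\,\}. \label{eq:Q}
\end{align}
\end{lemma}
\begin{proof}
With or without a swap, $L_x\cup R_x$ holds $t=P(x+m)-P(x-m)$ 1's. By
Lemma~\ref{lem:halving},
\[
P(x)\le P(x-m)+h+\max\{0,\,t-m\}=h+\max\{P(x-m),\ P(x+m)-m\}.
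\]
By~\eqref{eq:balance}, $P(x+m)-m=Q(x+m)-(K-x)$, which gives~\eqref{eq:P}.
Adding $K-x$ to both sides gives~\eqref{eq:Q}.
\end{proof}

\begin{lemma}[\textbf{Sweep Lemma}]
\label{lem:sweep}
Let $x$ be a cut.
\begin{enumerate}
\item If $x>0$ and $P(x)=p\le 10h$ when the zig phase starts, then
$P(x-m)\le p/9$ after the zig steps at the cuts smaller than $x$.
\item If $x<n$ and $Q(x)=q\le 10h$ when the zag phase starts, then
$Q(x+m)\le q/9$ after the zag steps at the cuts larger than $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the first part; the second is its mirror image. Let $p_i$ be the number
of 1's in the $i$th block when the phase starts. The steps in question stay
inside $A[1..x]$, so each of them sees at most $p\le 5m/6$ 1's. The step at $im$
is the first to touch block $i+1$, so its swap puts exactly $p_{i+1}$ 1's in
block $i$. By Lemma~\ref{lem:attenuation}, at most $p_{i+1}/9$ 1's are in block
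$i$ after the step, and the phase never returns to this block. Now sum over
$1\le i<x/m$.
\end{proof}

We can now prove Goodrich's theorem~\cite[Theorem~6]{Goodrich}, with $1/12$ in
place of $1/15$.

\begin{theorem}
\label{thm:main}
Let \Halver\ be any linear-time $\alpha$-halver with $\alpha\le 1/12$. Then
Zig-zag Sort sorts every array of $n$ comparable items, and it does so in
$O(n\log n)$ time.
\end{theorem}
\begin{proof}
We maintain the following invariant.
\begin{quote}
\emph{After the iteration with block size $m$, there are consecutive cuts $u$ and
$v=u+m$ such that $u\le K\le v$, $\ P(u)\le m/3$, and $Q(v)\le m/3$.}
\end{quote}
Before the first iteration, this holds for $m=n$, with $u=0$ and $v=n$. For
$m=1$, it says that $P(u)=Q(u+1)=0$. Then the array has only 0's before cell
$u+1$ and only 1's after it, so it is sorted. It therefore suffices to pass from
block size $2m$ to block size $m$.

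\medskip\noindent\textbf{The splitting phase.}
We start with $U\le K\le V=U+2m$, where $U$ is a multiple of $2m$ and
$P(U),Q(V)\le 2m/3=8h$. This phase has a step at $w=U+m$, and none at $U$ or $V$.
If $w\le K$, then~\eqref{eq:P} gives $P(w)\le 9h$, and we take $(u,v)=(w,V)$.
Otherwise, \eqref{eq:Q} gives $Q(w)\le 9h$, and we take $(u,v)=(U,w)$. In both
cases, the phase ends with $u\le K\le v$ and
\[
P(u)\le 9h,\qquad Q(v)\le 9h .
\]

\noindent\textbf{The zig and zag phases.}
Put $r=v-K\ge 0$, so that $K-u=12h-r\ge 0$. We record six bounds in the order in
which they arise. Each stays valid until the next step at the cut it refers to.
\begin{enumerate}
\item[(a)] After the zig steps to the left of $u$, Lemma~\ref{lem:sweep} gives
\[ P(u-m)\le 9h/9=h. \]
\item[(b)] After the zig step at $u$, \eqref{eq:P} and (a) give
\[ P(u)\le h+\max\{h,\ 9h-(12h-r)\}\le 2h+r. \]
\item[(c)] Just before the zig step at $v$, we have $Q(v+m)\le Q(v)\le 9h$.
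After it, \eqref{eq:Q} and (b) give
\[ Q(v)\le h+\max\{(2h+r)-r,\ 9h\}=10h. \]
\item[(d)] After the zag steps to the right of $v$, Lemma~\ref{lem:sweep} and (c)
give
\[ Q(v+m)\le 10h/9\le 2h. \]
\item[(e)] After the zag step at $v$, \eqref{eq:Q}, (b), and (d) give
\[ Q(v)\le h+\max\{(2h+r)-r,\ 2h\}=3h. \]
\item[(f)] After the zag step at $u$, \eqref{eq:P}, (a), and (e) give
\[ P(u)\le h+\max\{h,\ 3h\}=4h. \]
\end{enumerate}
If $u=0$, there are no steps at $u$, but $P(u)=0$ at all times. Then (b) and (f)
hold trivially and (a) is not needed. Similarly, if $v=n$, then (c) and (e) hold
trivially and (d) is not needed.

The iteration has no further steps at $u$ or $v$. Since $4h=m/3$, the bounds (e)
and (f) establish the invariant for block size $m$.
\end{proof}

\section{Remarks on Constant Factors}
The proof gives two small savings. To count them, we use the accounting
of~\cite[Section~5]{Goodrich}. Suppose \Halver\ makes at most $cN$ comparisons on
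$N$ cells in total, where $c\ge1$. On $N$ cells, \Reduce\ then makes
$R(N)\le 2.5cN+R(N/2)+R(N/4)$ comparisons, so $R(N)\le 10cN$. The three phases of
an iteration thus cost at most $10cn$, $20cn$, and $20cn$.

First, our analysis of the splitting phase uses only Lemma~\ref{lem:halving},
which holds for \Halver\ itself. So \Halver\ may replace \Reduce\ in that phase,
which lowers the total from $50cn\log n$ to $41cn\log n$.

Second, a weaker halver is cheaper. Paterson~\cite{Paterson} showed
non-constructively that there are $\alpha$-halvers consisting of
\[
\left\lceil \frac{2\log\alpha}{\log(1-\alpha)}+\frac{2}{\alpha}-1\right\rceil
\]
rounds of disjoint compare-exchanges between the two arrays. This is $108$ rounds
for $\alpha=1/15$ and $81$ rounds for $\alpha=1/12$, so we may take $c=40.5$.
Together, the two changes reduce Goodrich's non-constructive bound of
$2700\,n\log n$ comparisons to $1661\,n\log n$. We chose our parameters to keep
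the arithmetic easy and have not optimized them.

\section{Conclusion}
The correctness of Zig-zag Sort follows from an invariant on two counters. The
sweeps remove all but a fixed fraction of the errors away from position $K$,
wherever those errors lie, and the few steps near $K$ each add at most a twelfth
of a block. Given a halver, this is a complete proof that one can sort
obliviously and deterministically in $O(n\log n)$ time. The sweeps are
sequential, however, so the argument does not give the logarithmic depth of the
networks in~\cite{AKS,Paterson,Seiferas}.

\end{document}
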